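\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Strauss exponent for multiple-speed wave systems\\
and elastic waves in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation $\p_t^2u-\Delta u=|u|^p$ in $n$ space dimensions, the Strauss exponent
$p_s(n)$ is the threshold for the global existence of small solutions. For systems with
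several propagation speeds, the corresponding existence theorem has been available only in
low dimensions. We prove it for every $n\ge2$ and all $p_s(n)<p<\frac{n+3}{n-1}$, with no
symmetry assumption on the data and no structural assumption on the coupling. The result
covers multiple-speed wave systems, the Lam\'e system, and anisotropic wave systems with
strictly nested light cones. For each of these operators the exponent $p_s(n)$ cannot be
lowered. The main tool is a weighted Strichartz estimate which propagates a fractional amount
of regularity along the conformal vector fields of each light cone.
\end{abstract}

\noindent{\bf Keywords.} Strauss conjecture, multiple speeds, Lam\'e system, weighted
Strichartz estimate, global existence

\tableofcontents

\section{Introduction}

We study the semilinear hyperbolic system
\begin{equation}\label{main}
\left\{\enspace
\begin{aligned}
&\p_t^2u+A(D_x)u=F(u), &&(t,x)\in[1,\infty)\times\R^n,\\
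&u(1,x)=\ve f(x),\quad \p_tu(1,x)=\ve g(x), &&x\in\R^n.
\end{aligned}
\right.
\end{equation}
Here $n\ge2$, $u$ takes values in $\R^m$, $f,g\in C_0^\infty(\R^n;\R^m)$, $\ve>0$ is small,
and
\begin{equation}\label{F}
F\in C^1(\R^m;\R^m),\qquad F(0)=0,\qquad |F'(u)|\le C|u|^{p-1}
\end{equation}
for some $p>1$. We write $D_x=-i\nabla$. The entries of the $m\times m$ matrix $A(\xi)$ are
real quadratic forms, and we assume:

\smallskip
{\bf (H)} {\it For $\xi\ne0$ the matrix $A(\xi)$ is diagonalizable, and its distinct
eigenvalues are $\omega_j(\xi)^2=A_j\xi\cdot\xi$, $1\le j\le N$, where $A_1>A_2>\dots>A_N>0$
are symmetric matrices.}
\smallskip

\noindent The two basic examples are the multiple-speed system
\begin{equation}\label{multi}
\p_t^2u_k-c_k^2\Delta u_k=F_k(u),\qquad 1\le k\le m,
\end{equation}
with arbitrary speeds $c_k>0$, and the Lam\'e system of isotropic elasticity
\begin{equation}\label{lame}
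\p_t^2u-c_2^2\Delta u-(c_1^2-c_2^2)\nabla\operatorname{div}u=F(u),\qquad c_1>c_2>0.
\end{equation}

When there is one speed, the model equation is $\p_t^2u-\Delta u=|u|^p$. Strauss
\cite{Strauss} conjectured that its critical power is the positive root $p_s(n)$ of
\[
Q(p):=(n-1)p^2-(n+1)p-2=0 .
\]
Blowup for $1<p\le p_s(n)$ was proved in \cite{John,Glassey,Schaeffer,Sideris,YZ,Zhou2}.
Global existence above $p_s(n)$ is due to John \cite{John} for $n=3$, Glassey \cite{Glassey}
for $n=2$, Zhou \cite{Zhou1} for $n=4$, and Lindblad and Sogge \cite{LS2} for $n\le8$.
Georgiev, Lindblad and Sogge \cite{GLS} proved it in all dimensions, up to the conformal power
$p_{conf}(n)=\frac{n+3}{n-1}$, and Tataru \cite{Tataru} gave another proof. Both proofs rest
on Strichartz estimates with the Lorentz invariant weight $t^2-|x|^2$.

When there are several speeds, Lorentz invariance is lost. For smooth nonlinearities depending
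on derivatives of $u$, this difficulty can be overcome by commuting many scaling and rotation
fields with the equation, see \cite{KS,ST}. A nonlinearity of type \eqref{F} can be
differentiated only once, and $p_s(n)<2$ for $n\ge5$. The closest earlier results are the
following.

$\bullet$ Semilinear systems with power nonlinearities and different speeds have been studied
for $n=2,3$ by pointwise estimates of the fundamental solution, see Kubo and Ohta \cite{KO}.

$\bullet$ The existence proofs of Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ} and of
Fang and Wang \cite{FW} do not use Lorentz boosts. They use Sobolev embedding on the sphere,
and they require $n\le4$.

$\bullet$ Blowup for multiple-speed systems was proved for all $n\ge2$ by Liu \cite{Liu}, who
also notes that the previous results for different speeds concern low dimensions.

This leaves the following question.

\smallskip
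{\bf Open question.} {\it Is $p_s(n)$ the threshold for the global existence of small
solutions of \eqref{multi} and \eqref{lame}, with general nonlinearities \eqref{F}, in every
dimension?}
\smallskip

We show that the answer is yes. Put $r_j(x)=(A_j^{-1}x\cdot x)^{1/2}$. By a global weak
solution we mean a function $u\in L^p_{loc}([1,\infty)\times\R^n)$ which is supported in
$\{r_1(x)\le t+C\}$ for some $C$, and which satisfies \eqref{main}, including the initial
conditions, in the sense of distributions.

\begin{theorem}\label{thm1}
Let $n\ge2$ and assume {\rm(H)}.

(i) Let $p_s(n)<p<p_{conf}(n)$ and $0\le\nu<\frac{n-1}{2}-\frac{n}{p+1}$. For every $F$
satisfying \eqref{F} and all $f,g\in C_0^\infty$, there is $\ve_0>0$ such that for
$0<\ve\le\ve_0$ problem \eqref{main} has a global weak solution with
\[
\|t^{\nu}u\|_{L^{p+1}([1,\infty)\times\R^n)}\le C\ve .
\]

(ii) Let $1<p<p_s(n)$. There are a unit vector $e\in\R^m$ and data $f,g\in C_0^\infty$ such
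that \eqref{main} with $F(u)=|u|^pe$ has no global weak solution for any $\ve>0$.
\end{theorem}

\begin{remark}
To our knowledge, part (i) is new for \eqref{multi} with different speeds and for
\eqref{lame} in every dimension $n\ge5$. The proof does not need rotation invariance. It
applies, for instance, to $\p_t^2u_k-\operatorname{div}(A_k\nabla u_k)=F_k(u)$ with any
strictly ordered positive matrices $A_k$. Part (ii) adapts the arguments of \cite{Sideris,YZ},
and is included to show that (i) is sharp for each operator.
\end{remark}

\begin{remark}
We do not treat light cones which touch or cross. For \eqref{multi}, blowup also occurs at
$p=p_s(n)$, since the scalar equation is a special case. We make no claim at this endpoint
for nondiagonal operators. Powers $p\ge p_{conf}(n)$ belong to the theory of unweighted
Strichartz estimates \cite{LS1}, and are not considered here.
\end{remark}

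Next we formulate the linear estimate behind Theorem \ref{thm1} (i). Assume
$p_s(n)<p<p_{conf}(n)$ and set
\[
q=p+1,\qquad q'=\frac qp,\qquad \alpha=\frac2{p-1},\qquad
s=\frac{n+1}q-\frac{n-1}2,\qquad \kappa_0=\frac{n-1}2-\frac nq .
\]
Then $s>0$, $\kappa_0>0$ and $s+\kappa_0=1/q$. The number
$\gamma_*=\alpha-\frac{n+1}q-\kappa_0$ satisfies
\[
\kappa_0-\gamma_*=\frac{Q(p)}{(p-1)q}>0,\qquad s-(p-1)\gamma_*=\frac{Q(p)}{2q}>0 .
\]
Choose $\gamma$ slightly larger than $\max\{\gamma_*,0\}$, and then $\kappa$ slightly smaller
than $\kappa_0$, so that
\begin{equation}\label{par}
0<\gamma<\kappa<\kappa_0,\qquad \sigma:=(p-1)\gamma<s-(\kappa_0-\kappa),\qquad
\kappa+\gamma>\alpha-\frac{n+1}q .
\end{equation}
In particular,
\begin{equation}\label{par2}
\sigma+\gamma<s+\gamma<\frac1q<\frac12 .
\end{equation}

Write $z=(z^0,\dots,z^n)=(t,x)$ and
\[
\delta_j=t-r_j(x),\qquad \phi_j=t^2-r_j(x)^2,\qquad \cC_j=\{\delta_j=0\},\qquad
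\ell^j_a=\tfrac12\p_a\phi_j\quad(0\le a\le n).
\]
The scaling, Lorentz and conformal vector fields \cite{Morawetz,Klainerman} of
$\Box_j=\p_t^2-\operatorname{div}(A_j\nabla)$ are
\[
S=z\cdot\p,\qquad \Omega^j_{ab}=\ell^j_a\p_b-\ell^j_b\p_a,\qquad K^j_a=2\ell^j_aS-\phi_j\p_a .
\]
Let $\Gamma^j=\{S,\Omega^j_{ab}\}$ and $K^j=\{K^j_a\}$. We denote by $|\Gamma^jv|$ and
$|K^jv|$ the sums of the absolute values of the corresponding derivatives of $v$. At each
point we use the fields of the nearest cone. That is, we let $j(z)$ be the least index which
minimizes $|\delta_j(z)|$, and define
\[
|\Gamma v|=|\Gamma^{j(z)}v|,\qquad |Kv|=|K^{j(z)}v|,\qquad
w=\min\Big\{1,\frac{|\delta_{j(z)}|}{t}\Big\},\qquad w_h=\min\Big\{1,\frac wh\Big\}.
\]
We work on the slabs
\[
\Sigma=\{\tfrac12<t<2,\ r_1(x)<2t\},\qquad \Sigma_0=\{\tfrac35\le t\le\tfrac95,\ r_1(x)\le t\}.
\]
Define $\|v\|_X$ as the infimum of all $R$ such that, for every $0<h\le1$, there is a
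splitting $v=v^0+v^1$ with
\begin{equation}\label{X1}
\|w^\gamma v^0\|_{L^q(\Sigma)}+h\big\|w^\gamma(|\Gamma v^1|+|v^1|)\big\|_{L^q(\Sigma)}\le Rh^\gamma ,
\end{equation}
and a possibly different splitting $v=v^0+v^1$ with
\begin{equation}\label{X2}
\|w_h^\gamma v^0\|_{L^q(\Sigma)}+h\big\|w_h^\gamma(|K v^1|+|v^1|)\big\|_{L^q(\Sigma)}\le Rh^\gamma .
\end{equation}
In both cases $v^1$ is required to lie in $W^{1,1}_{loc}(\Sigma\setminus\bigcup_j\cC_j)$. The
norm $\|G\|_Y$ is defined in the same way, with $\|\cdot\|_{L^q(\Sigma)}$ replaced by
$\|w^\sigma\,\cdot\|_{L^{q'}(\Sigma)}$. Let $E$ be the forward fundamental solution of
$\p_t^2+A(D_x)$.

\begin{theorem}[Weighted Strichartz estimates for several speeds]\label{thm2}
Assume {\rm(H)} and \eqref{par}. If $\supp G\subset\Sigma_0$ and $T\ge\frac12$ is a power of
$2$, then
\begin{align}
\|(E*G)(T\,\cdot)\|_X&\le CT^{-\frac{n+1}q-\kappa-\gamma}\|G\|_Y,\label{lin1}\\
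\|E*G\|_{L^q(T\Sigma)}&\le CT^{-\kappa_0}\|w^\sigma G\|_{L^{q'}},\label{lin2}
\end{align}
where $C$ is independent of $T$ and $G$.
\end{theorem}

\begin{remark}
The following heuristic, which is not used in the proofs, explains why $X$ contains
derivatives. A fast wave packet of frequency $d^{-2}$ which grazes a slower cone stays within
distance $d$ of it for a time $d^{1/2}$. Testing on this packet shows that the norm of $E*$
from $L^{q'}(\Sigma\cap\{w\le d\})$ to $L^q(\Sigma\cap\{w\approx1\})$ is at least of order
$d^{2s+1/(2q)}$. An iteration with weights alone, as in \cite{GLS}, needs the bound
$d^{p\gamma}$. As $p\downarrow p_s(n)$ we have $p\gamma\to\frac1q$ and
$s-\frac{p-1}{pq}\to0$. The two bounds are then incompatible if $p_s(n)<\frac43$, that is, if
$n\ge12$.
\end{remark}

Let us describe the proofs. The nonlinearity is concentrated near the cones $\cC_i$, and it
generates waves of every speed $j$. If $i=j$, we commute $\Gamma^j$ and $K^j$ with $\Box_j$
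and apply the inequality of \cite{GLS}. If $\cC_i$ is slower than the wave, then the field
$K^i_0$ is timelike for $\Box_j$. Thus the regularity \eqref{X2} of the source gives ordinary
regularity of the emitted wave, and this controls the grazing packets. If $\cC_i$ is faster
than the wave, then it is spacelike for $\Box_j$, and the energy flux gives a gain.

The norms of $X$ and $Y$ are defined by splittings, as in real interpolation. This allows us
to estimate $F(u)$ with one derivative of $F$, in the manner of nonlinear interpolation
\cite{Tartar}. Estimate \eqref{lin1} bounds the Picard iterates, and \eqref{lin2} shows that
they converge.

\section{Weighted Strichartz estimates near a light cone}

Throughout Sections 2 and 3, $T\ge\frac12$ is a power of $2$ and
$\jb{y}=(1+|y|^2)^{1/2}$. Implicit constants do not depend on $T$, $h$, the frequency
$\lambda$ or the width $d$.

We begin with some identities. Let $E_j$ be the forward fundamental solution of $\Box_j$, and
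put $\widetilde K^j_a=K^j_a+(n-1)\ell^j_a$. The classical commutation relations give
\begin{equation}\label{comm}
\begin{gathered}
S(E_j*H)=E_j*(S+2)H,\qquad \Omega^j_{ab}(E_j*H)=E_j*\Omega^j_{ab}H,\\
\widetilde K^j_a(E_j*H)=E_j*\big(K^j_a+(n+3)\ell^j_a\big)H
\end{gathered}
\end{equation}
for compactly supported distributions $H$ and for Schwartz functions $H$. We also have
\begin{equation}\label{alg}
K^j_a=\ell^j_aS+\sum_bz^b\Omega^j_{ab},\qquad \sum_az^aK^j_a=\phi_jS,\qquad
K^j_a\phi_j=2\ell^j_a\phi_j .
\end{equation}
Hence each of the families $\Gamma^j$, $K^j$ is tangent to $\cC_j$, and spans all directions
where $\phi_j\neq0$. By (H), two different $\delta_j$ cannot both be small at a point of
$\overline\Sigma$. Therefore, for every $j$,
\begin{equation}\label{compare}
w\lesssim|\delta_j|,\qquad |\Gamma v|\lesssim|\Gamma^jv|,\qquad |Kv|\lesssim|K^jv|
\qquad\text{on }\Sigma .
\end{equation}
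The reverse inequalities hold at a fixed positive distance from the cones $\cC_i$, $i\ne j$.

Next we decompose $E$. Write $\zeta=(\tau,\xi)$. Since $\prod_j(A(\xi)-\omega_j(\xi)^2)=0$,
the matrix $(A(\xi)-\tau^2)^{-1}\prod_j(\omega_j(\xi)^2-\tau^2)$ is a polynomial in $\zeta$.
Thus $E$ is a differential operator applied to $E_1*\dots*E_N$, and
$\supp E\subset\{r_1(x)\le t\}$.

Let $\Pi_j(\xi)$ be the eigenprojections of $A(\xi)$. They are smooth and homogeneous of
degree $0$ for $\xi\ne0$. Let $b_j(\zeta)$ be smooth for $\zeta\neq0$, homogeneous of degree
$0$, equal to $1$ near $\{\tau^2=\omega_j(\xi)^2\}$, and supported in a small conic
neighborhood of this set. With $B_j=b_j\Pi_j$ we have
\begin{equation}\label{dec}
E=P+\sum_{j=1}^NB_j(D)E_j,\qquad
\widehat P=\sum_{j=1}^N\frac{(1-b_j)\Pi_j}{\omega_j^2-\tau^2}.
\end{equation}
All these distributions have Fourier transforms which are homogeneous of degree $-2>-n-1$, so
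they are determined by their values for $\zeta\ne0$. Near the $\tau$-axis we have
$\widehat P=(A(\xi)-\tau^2)^{-1}$. Hence $\widehat P$ is smooth for $\zeta\ne0$, and
\begin{equation}\label{Pker}
|\p^\beta P(z)|\lesssim|z|^{1-n-|\beta|}.
\end{equation}

We call $\mu:(0,\infty)\to(0,\infty)$ \emph{admissible} if it is nondecreasing and
$\mu(\theta d)\le\theta^\gamma\mu(d)$ for all $\theta\ge1$. The examples we need are
\[
\mu=1,\qquad \mu_*(d)=d^\gamma,\qquad \mu_h(d)=\min\{1,d/h\}^\gamma .
\]
For $H$ supported in $\overline\Sigma$, set
\[
\|H\|_{i,\mu}=\big\|\,|\delta_i|^\sigma\mu(|\delta_i|)H\big\|_{L^{q'}} .
\]
All estimates below are uniform in the admissible weight $\mu$. By \eqref{par2} and
H\"older's inequality, $\|H\|_{L^1}\lesssim\|H\|_{i,\mu_*}$.

\begin{lemma}[see Theorem 1.2 of \cite{GLS}]\label{lemGLS}
Let $n\ge2$, $2\le q\le\frac{2(n+1)}{n-1}$, $\gamma_1<\frac{n-1}2-\frac nq$ and
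$\gamma_2>\frac1q$. Suppose that $H$ is supported in $\{t-|x|\ge1\}$, and let $v$ be the
forward solution of $\p_t^2v-\Delta v=H$. Then
\[
\|(t^2-|x|^2)^{\gamma_1}v\|_{L^q}\le C\|(t^2-|x|^2)^{\gamma_2}H\|_{L^{q'}} .
\]
\end{lemma}

This has the following consequence for sources on both sides of a cone.

\begin{lemma}\label{lemown}
If $\supp H\subset\overline\Sigma$ and $\mu$ is admissible, then
\[
\|\mu(|\delta_j|)\,E_j*H\|_{L^q(T\Sigma)}\lesssim T^{-\kappa}\|H\|_{j,\mu}.
\]
\end{lemma}

\begin{proof}
After a linear change of $x$ we may assume $A_j=I$. By \eqref{par}, there is $\gamma_2>1/q$
such that $s_1:=2s+\kappa-\gamma_2>\sigma$. For dyadic $d\lesssim1$, let $H_d$ be the
restriction of $H$ to $\{d/2<|\delta_j|\le d\}$.

We use the variables $(\tilde t,\tilde x)=(t+2d,x)/d$. On $\supp H_d$ we have
$1\le\tilde t-|\tilde x|\le3$ and $\tilde t^2-|\tilde x|^2\approx1/d$. On the support of
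$E_j*H_d$ we have $\delta_j\ge-d$, so at its points in $T\Sigma$,
\[
\tilde t^2-|\tilde x|^2\gtrsim\frac Td\Big(1+\frac{|\delta_j|}d\Big).
\]
Apply Lemma \ref{lemGLS} with $\gamma_1=\kappa$. The change of variables contributes the
factor $d^{2-(n+1)(1-2/q)}=d^{2s}$, and we obtain
\[
T^\kappa\big\|(1+|\delta_j|/d)^\kappa E_j*H_d\big\|_{L^q(T\Sigma)}
\lesssim d^{s_1}\|H_d\|_{L^{q'}}.
\]
Now use $\mu(|\delta_j|)\le\mu(d)(1+|\delta_j|/d)^\kappa$ and sum over $d$. The sum converges
because $s_1>\sigma$.
\end{proof}

We turn to frequency localized waves. Let $V_j=\supp b_j\cap\{\frac12\le|\zeta|\le2\}$. For a
smooth function $a(\zeta)$ supported in $V_j$ and $\lambda>0$, put
$k_\lambda=a(D/\lambda)E_j$. For every $M$,
\begin{equation}\label{ker}
|k_\lambda(z)|\lesssim\lambda^{n-1}\jb{\lambda z}^{-\frac{n-1}2}
\big\langle\lambda(|t|-r_j(x))\big\rangle^{-M},
\end{equation}
with a constant controlled by finitely many derivatives of $a$. To see this, note that
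$k_\lambda(z)=\lambda^{n-1}k_1(\lambda z)$ and
\[
k_1(t)=\int_{-\infty}^t\frac{\sin((t-t')\omega_j(D_x))}{\omega_j(D_x)}\,\check a(t')\,dt' .
\]
The spatial Fourier transform of $\check a(t')$ is smooth, supported in $|\xi|\approx1$, and
rapidly decreasing in $t'$. Thus \eqref{ker} follows from the usual stationary phase bound
$\jb{t}^{-(n-1)/2}\jb{|t|-r_j(x)}^{-M}$ for free waves of unit frequency.

\begin{lemma}\label{lemsmooth}
Let $B(\zeta)$ be smooth for $\zeta\ne0$ and homogeneous of degree $0$, let $H$ be a Schwartz
function, and let $v=B(D)E_j*H$. Then, for $t\ge\frac14$ and $r_1(x)\le2t$,
\begin{equation}\label{pointwise}
|v|+|\Gamma^jv|\lesssim t^{-\frac{n-1}2}\jb{\delta_j}^{-\frac{n-1}2},
\end{equation}
with a constant controlled by a Schwartz seminorm of $H$. Any $v$ which satisfies
\eqref{pointwise} on $T\Sigma$ obeys
\begin{equation}\label{pointwise2}
\big\|\jb{\delta_j}^\gamma(|v|+|\Gamma^jv|)\big\|_{L^q(T\Sigma)}\lesssim T^{-\kappa_0}.
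\end{equation}
\end{lemma}

\begin{proof}
The kernel $((1-b_j)B)(D)E_j$ satisfies \eqref{Pker}. Its convolution with $H$ is therefore
$O(t^{1-n})$, with gradient $O(t^{-n})$. This is enough, since $\jb{\delta_j}\lesssim t$.

A dyadic decomposition of $b_jB\widehat H$ writes the rest of $v$ as
$\sum_{\lambda\in2^{\mathbb Z}}\jb{\lambda}^{-M}k_\lambda$, where the amplitudes range over a
bounded set of smooth functions supported in $V_j$. The fields $\Gamma^j$ have linear
coefficients, so by \eqref{comm} they preserve this form. Summing \eqref{ker} over $\lambda$
gives \eqref{pointwise}.

Finally, $(\frac{n-1}2-\gamma)q>1$. Integration of \eqref{pointwise} thus gives the bound
$T^{\frac nq-\frac{n-1}2}=T^{-\kappa_0}$.
\end{proof}

For $\lambda\ge1$ and $a\in C_0^\infty(\R^{1+n}\times\R^{1+n})$ supported in
$\{\zeta\in V_j\}$, define
\begin{equation}\label{Top}
\cT H=E_j*\Op(a)H,\qquad
\Op(a)H(y)=(2\pi)^{-n-1}\iint e^{i(y-z)\cdot\zeta}a(z,\zeta/\lambda)H(z)\,dz\,d\zeta .
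\end{equation}
The amplitude may be matrix valued. In what follows $j$ and $\lambda$ are fixed, and $\cT$
stands for any operator of this form whose amplitude stays in a bounded subset of
$C_0^\infty$. The amplitude may change from one occurrence to the next.

\begin{lemma}\label{lemT}
Let $\supp H\subset\overline\Sigma$. For all $i$ and $j$,
\begin{equation}\label{T1}
\|\cT H\|_{L^q(T\Sigma)}\lesssim T^{-\kappa_0}\lambda^{\sigma-s}\|H\|_{i,\mu_{1/\lambda}} .
\end{equation}
If $i<j$ and $\mu$ is admissible, then
\begin{align}
\|\mu(|\delta_i|)\cT H\|_{L^q(T\Sigma)}&\lesssim\lambda^{-s}\|H\|_{i,\mu}
&&(T\le4),\label{T2}\\
\|\cT H\|_{L^q(T\Sigma)}&\lesssim T^{-\kappa_0}\lambda^{-s}\|H\|_{i,\mu_*}
&&(T\ge8).\label{T3}
\end{align}
\end{lemma}

\begin{proof}
As in \cite{Strichartz,Brenner}, we interpolate between a dispersive bound and an $L^2$ bound.

By Fourier inversion in $z$, the amplitude is a rapidly convergent superposition of products
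$e^{iz\cdot\eta}a_\eta(\zeta)$. The norms of $H$ above depend only on $|H|$. So we may assume
that $a=a(\zeta)$, that is, $\cT H=k_\lambda*H$.

Using a smooth dyadic partition of unity, write $k_\lambda=\sum_\rho k^\rho$, where
$\rho=2^l/\lambda$ and $l\ge0$. Here $k^\rho$ is supported in $|z|\approx\rho$ for $l\geq1$,
and in $|z|\lesssim\rho$ for $l=0$. Let $H_d$ be the restriction of $H$ to
$\{d/2<|\delta_i|\le d\}$. We claim that
\begin{equation}\label{claim}
\|k^\rho*H_d\|_{L^q}\lesssim(\rho/\lambda)^s\,\Theta^{1/q}\|H_d\|_{L^{q'}},
\end{equation}
where one can take
\[
\Theta=\min\{1,\lambda d\}\min\{1,1/\rho\}\quad\text{for all }i,j,\qquad
\Theta=\min\{1,d/\rho\}\quad\text{for }i<j .
\]
By \eqref{ker}, $\|k^\rho\|_{L^\infty}\lesssim(\lambda/\rho)^{(n-1)/2}$. Moreover
$\frac2q-\frac{n-1}2(1-\frac2q)=s$. By the Riesz--Thorin theorem, \eqref{claim} therefore
follows from
\begin{equation}\label{L2}
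\|k^\rho*H_d\|_{L^2}\lesssim(\rho/\lambda)\,\Theta^{1/2}\|H_d\|_{L^2}.
\end{equation}
Since $k^\rho$ is supported in $|t|\lesssim\rho$, it suffices to prove \eqref{L2} when $H_d$
is supported in a time interval of length $\rho$. The cutoff which defines $k^\rho$ has a
Fourier transform of bounded $L^1$ norm. Hence
\begin{equation}\label{red}
\|k^\rho*H_d\|_{L^2}\lesssim\rho^{1/2}\sup_{|H'|=|H_d|}\|k_\lambda*H'\|_{L^\infty_tL^2_x}.
\end{equation}

\smallskip
{\bf Part I. Arbitrary $i$ and $j$.}
The kernel of $a(D/\lambda)$ is $O(\lambda^{n+1}\jb{\lambda z}^{-M})$. For fixed $t$, the set
$\{|\delta_i|\le d\}$ meets each ball of radius $R$ in $\R^n$ in measure $O(dR^{n-1})$.
Duhamel's formula and Schur's test in $x$ give
\[
\|k_\lambda*H'\|_{L^\infty_tL^2_x}\lesssim\lambda^{-1}\|a(D/\lambda)H'\|_{L^1_tL^2_x}
\lesssim\lambda^{-1}\min\{1,\lambda d\}^{1/2}\min\{1,\rho\}^{1/2}\|H'\|_{L^2}.
\]
With \eqref{red}, this proves \eqref{L2} for the first choice of $\Theta$.

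On $T\Sigma$, only the terms with $\rho\lesssim1$ contribute if $T\le4$, and only those with
$\rho\approx T$ if $T\ge8$. Since $s-\frac1q=-\kappa_0$, we obtain
\[
\|\cT H\|_{L^q(T\Sigma)}\lesssim T^{-\kappa_0}\lambda^{-s}
\sum_d d^{-\sigma}\min\{1,\lambda d\}^{\frac1q-\gamma}\,\|H\|_{i,\mu_{1/\lambda}} .
\]
The sum is $O(\lambda^\sigma)$ because $0<\sigma<\frac1q-\gamma$. This proves \eqref{T1}.

\smallskip
{\bf Part II. $i<j$.}
Let $v=E_j*H'$. By linearity and approximation we may take $H'$ real and smooth. We insert a
bounded monotone weight in the energy, as in \cite{Alinhac}. Choose a decreasing function
$\psi$ with $1\le\psi\le2$ and $-\psi'\gtrsim1/d$ on $[-d,d]$. With
$\mathsf e=\frac12(v_t^2+A_j\nabla v\cdot\nabla v)$, we have
\[
\frac d{dt}\int\psi(\delta_i)\mathsf e\,dx
=\int\psi'(\delta_i)\big(\mathsf e+v_t\,A_j\nabla v\cdot\nabla r_i\big)dx
+\int\psi(\delta_i)v_tH'\,dx .
\]
Since $A_i\nabla r_i\cdot\nabla r_i=1$ and $A_j<A_i$, the expression in parentheses is at
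least $c|\p v|^2$. Let $J=\|\p v\|_{L^2(\{|\delta_i|\le d\})}$. Then
\[
\|\p v\|_{L^\infty_tL^2_x}^2+d^{-1}J^2\lesssim J\|H'\|_{L^2}.
\]
As $|\xi|\approx1$ on $V_j$, it follows that
\[
\|k_\lambda*H'\|_{L^\infty_tL^2_x}\lesssim\lambda^{-1}\|\nabla v\|_{L^\infty_tL^2_x}
\lesssim\lambda^{-1}d^{1/2}\|H'\|_{L^2}.
\]
Thus \eqref{L2} holds with $\Theta=d/\rho$. By Part I it also holds with $\Theta=1$, and the
claim is proved.

On the support of $k^\rho*H_d$ we have $|\delta_i|\lesssim d+\rho$, so
$\mu(|\delta_i|)\lesssim\mu(d)(1+\rho/d)^\gamma$. By \eqref{par2},
\begin{equation}\label{sumrho}
\sum_\rho\rho^s(1+\rho/d)^{\gamma-\frac1q}\lesssim d^s .
\end{equation}
Summing over $d$ and using $s>\sigma$, we obtain \eqref{T2}.

For $T\ge8$, \eqref{claim} bounds the contribution of $H_d$ by
$T^{-\kappa_0}\lambda^{-s}d^{1/q}\|H_d\|_{L^{q'}}$. Since $\frac1q>\sigma+\gamma$, this gives
\eqref{T3}.
\end{proof}

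\begin{lemma}\label{lemP}
If $\supp H\subset\overline\Sigma$, $T\le4$ and $\mu$ is admissible, then for every $i$,
\[
\big\|\mu(|\delta_i|)\,\big(|z|^{1-n}*|H|\big)\big\|_{L^q(T\Sigma)}\lesssim\|H\|_{i,\mu}.
\]
\end{lemma}

\begin{proof}
Consider the kernel $\rho^{1-n}\mathbf 1_{\{|z|\le\rho\}}$, with $\rho\lesssim1$ dyadic, acting
on functions supported in $\{|\delta_i|\le d\}$. Its $L^1\to L^\infty$ norm is at most
$\rho^{1-n}$. By Schur's test, its $L^2\to L^2$ norm is $O(\rho^2\min\{1,d/\rho\}^{1/2})$.
Hence its $L^{q'}\to L^q$ norm is $O(\rho^{2s}\min\{1,d/\rho\}^{1/q})$. Since
$\rho^{2s}\lesssim\rho^s$, we can sum over $\rho$ and $d$ by \eqref{sumrho}, exactly as for
\eqref{T2}.
\end{proof}

The last lemma relates the fields of one cone to the waves of another speed. We fix small
neighborhoods $U_i$ of $\cC_i\cap\overline\Sigma$, whose closures are disjoint and do not meet
the other cones.

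\begin{lemma}\label{lemcalc}
(i) If $Z$ is one of $\p_a$, $S$, $\Omega^j_{ab}$, $\widetilde K^j_a$, then
$Z\cT H=\lambda\cT H$.

(ii) If the sets $U_i$ and $\supp b_j$ are chosen small enough, then for distributions $H$
supported in a fixed compact subset of $U_i$,
\begin{align}
\lambda\cT H&=\cT K^i_0H+\cT H &&(i>j),\label{c1}\\
\lambda\cT H&=\sum_{a,b}\cT\Omega^i_{ab}H+\cT H &&(i<j),\label{c2}\\
S\cT H&=\sum_a\cT K^i_aH+\cT H &&(i<j).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Differentiation of $\Op(a)H$ replaces the amplitude by $i\lambda\zeta a$. Multiplication by
$y$ replaces it by $za+i\lambda^{-1}\p_\zeta a$. Together with \eqref{comm}, this proves (i).
It also shows that
\begin{equation}\label{Sop}
S\big(E_j*\Op(a)H\big)=i\lambda E_j*\Op\big((z\cdot\zeta)a\big)H+\cT H .
\end{equation}

Let $W=W(z)\cdot\p$ be a smooth vector field with transpose $W^t$. Integration by parts gives
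\[
i\lambda\Op\big((W(z)\cdot\zeta)a\big)H=\Op(a)WH-\Op(W^ta)H .
\]
For \eqref{c1} and \eqref{c2}, it therefore suffices to write the function $1$ on
$U_i\times V_j$ as a combination, with smooth coefficients, of the symbols $W(z)\cdot\zeta$ of
the fields on the right-hand side. By \eqref{Sop}, for \eqref{c3} it suffices to do the same
with the function $z\cdot\zeta$.

Let $i>j$. The symbol of $K^i_0$ is $(t^2+r_i^2)\tau+2t\,x\cdot\xi$. For $\xi\neq0$ and
$|\tau|=\omega_j(\xi)$, we have
\[
|2t\,x\cdot\xi|\le2t\,r_i\,\omega_i(\xi)<(t^2+r_i^2)|\tau| .
\]
Hence this symbol does not vanish on $U_i\times V_j$, and \eqref{c1} follows.

Let $i<j$. For $z\in\cC_i\cap\overline\Sigma$, the covector $\ell=\ell^i(z)$ is nonzero and
characteristic for $\Box_i$. By (H), it is not characteristic for $\Box_j$. So $\ell$ and
$\zeta$ are linearly independent on $U_i\times V_j$. In particular, the symbols
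$\ell_a\zeta_b-\ell_b\zeta_a$ of $\Omega^i_{ab}$ have no common zero there, which proves
\eqref{c2}. There is also a smooth vector $c(z,\zeta)$ with $c\cdot\ell=\frac12$ and
$c\cdot\zeta=0$. Then
\[
\sum_ac^a\big(2\ell_a\,z\cdot\zeta-\phi_i\zeta_a\big)=z\cdot\zeta ,
\]
which proves \eqref{c3}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Choose $\varphi_0\in C_0^\infty(\{|\zeta|<1\})$ equal to $1$ for $|\zeta|\le\frac12$, and put
$\varphi(\zeta)=\varphi_0(\zeta/2)-\varphi_0(\zeta)$. By \eqref{dec},
\begin{equation}\label{split}
E*G=P*G+\sum_jB_j(D)E_j*\varphi_0(D)G+\sum_jE_j*B_j^+(D)G,\qquad B_j^+=(1-\varphi_0)B_j .
\end{equation}
Moreover,
\begin{equation}\label{ulam}
E_j*B_j^+(D)G=\sum_{\lambda=1,2,4,\dots}u_\lambda,\qquad
u_\lambda=E_j*(\varphi B_j)(D/\lambda)G ,
\end{equation}
and each $u_\lambda$ has the form $\cT G$.

\begin{proof}[Proof of \eqref{lin2}]
Splitting $G$ according to the value of $j(z)$, we may assume that $w\approx|\delta_i|$ on
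$\supp G$ for some $i$. The term $P*G$ is bounded by Lemma \ref{lemP} with $\mu=1$ if $T\le4$.
If $T\ge8$, it satisfies \eqref{pointwise} with constant $C\|G\|_{L^1}$, by \eqref{Pker}.

The Schwartz seminorms of $\varphi_0(D)G$ are $O(\|G\|_{L^1})$, so Lemma \ref{lemsmooth}
applies to the second term in \eqref{split}. For the third term we sum \eqref{T1} over
$\lambda$, using $\sigma<s$ and $\mu_{1/\lambda}\le1$.
\end{proof}

\begin{proof}[Proof of \eqref{lin1}]
Let $\|G\|_Y=1$, so that $\|G\|_{L^1}\lesssim1$. In this proof $\|\cdot\|$ is the norm of
$L^q(T\Sigma)$. By \eqref{compare} and scaling, it suffices to write $E*G$ as a sum of
boundedly many functions $u$ with the following two properties.

\smallskip
{\bf (A)} For some index $l$ and every $0<h\le1$, there is a splitting $u=u^0+u^1$ with
\[
\|w^\gamma u^0\|+h\big\|w^\gamma(|\Gamma^lu^1|+|u^1|)\big\|\lesssim h^\gamma T^{-\kappa-\gamma}.
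\]

{\bf (B)} For some index $l$ and every $0<h\le1$, there is a splitting $u=u^0+u^1$ with
\[
\|w_h^\gamma u^0\|+h\big\|w_h^\gamma(T^{-1}|K^lu^1|+|u^1|)\big\|\lesssim h^\gamma T^{-\kappa-\gamma}.
\]

We make two reductions. Both use the inequality $hw_h^\gamma\le h^\gamma w^\gamma$, which
holds because $\gamma<\frac12$.

First, (A) with $h=1$ gives $\|w^\gamma u\|\lesssim T^{-\kappa-\gamma}$. For any splitting we
then have $h\|w_h^\gamma u^1\|\le h^\gamma\|w^\gamma u\|+\|w_h^\gamma u^0\|$. Also
$|\ell^l_a|\lesssim T$ on $T\Sigma$. So once (A) is known, (B) follows from
\begin{equation}\label{Bprime}
\|w_h^\gamma u^0\|+\frac hT\sum_a\|w_h^\gamma\widetilde K^l_au^1\|
\lesssim\Big(\frac hT\Big)^\gamma T^{-\kappa}.
\end{equation}

Second, a function which satisfies \eqref{pointwise} on $T\Sigma$ has both properties, with
$u^0=0$. This follows from \eqref{pointwise2}, because $w\lesssim|\delta_j|/T$ and, by
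\eqref{alg}, $T^{-1}|K^ju|\lesssim|\Gamma^ju|$. In particular, the second term in
\eqref{split} has properties (A) and (B), and so does $P*G$ when $T\ge8$.

To treat the other terms we localize the source. Choose $\chi_i\in C_0^\infty(U_i)$ equal to
$1$ near $\cC_i\cap\overline\Sigma$, and put $\chi_0=1-\sum_{i\ge1}\chi_i$. We consider each
$\chi_iG$ separately, and call it $G$ again. Multiply the splittings in the definition of $Y$
by smooth cutoffs, and use the reverse of \eqref{compare}. For $i\ge1$ and every $0<h\le1$,
we obtain splittings $G=G^0+G^1$ with
\begin{align}
\|G^0\|_{i,\mu_*}+h\big\||\Gamma^iG^1|+|G^1|\big\|_{i,\mu_*}&\lesssim h^\gamma,\label{G1}\\
\|G^0\|_{i,\mu_h}+h\big\||K^iG^1|+|G^1|\big\|_{i,\mu_h}&\lesssim h^\gamma,\label{G2}
\end{align}
respectively. Both parts are supported in a fixed compact subset of $\Sigma\cap U_i$. The
source $\chi_0G$ has such splittings for every index $i\geq1$, with parts supported in a fixed
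compact subset of $\Sigma$ which does not meet the cones.

The derivatives in \eqref{G1} and \eqref{G2} are also derivatives in the sense of
distributions on $\R^{1+n}$. Indeed, they and $G^1$ are integrable. If $\theta\in C_0^\infty$
equals $1$ near $0$, the tangent fields $\Gamma^i$ and $K^i$ applied to $\theta(\phi_i/d)$ are
bounded uniformly in $d$. So no boundary term appears when we multiply by $1-\theta(\phi_i/d)$
and let $d\to0$.

\subsubsection*{Part 1. The term $P*G$ for $T\le4$}

For a smooth vector field $W$,
\[
W(P*H)(y)=(P*WH)(y)+\int\big[(W(y)-W(z))\cdot\p P(y-z)+\operatorname{div}W(z)P(y-z)\big]H(z)\,dz .
\]
By \eqref{Pker}, the kernel in brackets is $O(|y-z|^{1-n})$ on bounded sets. Put
$u^0=P*G^0$ and $u^1=P*G^1$. Lemma \ref{lemP} and \eqref{G1} give (A) with $l=i$. In the same
way, \eqref{G2} gives (B).

\subsubsection*{Part 2. The term $E_j*B_j^+(D)G$ for $i=j$ or $i=0$}

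In both cases \eqref{G1} and \eqref{G2} hold with the index $j$. Cut off the kernel of
$B_j^+(D)$ to a small ball about the origin. This gives $B_j^+(D)=B'+B''$, where $B'$ is a
pseudodifferential operator of order zero and $B''$ is convolution with a Schwartz function.
The function $E_j*B''G$ satisfies \eqref{pointwise} by Lemma \ref{lemsmooth}.

If the ball is small enough, then $B'G^0$ and $B'G^1$ are supported in $\Sigma$. We claim that
they again satisfy \eqref{G1}, respectively \eqref{G2}. For admissible $\mu$, the function
$m(d)=(d^\sigma\mu(d))^{q'}$ is nondecreasing and satisfies
\[
m(\theta d)\le\theta^{(\sigma+\gamma)q'}m(d)\quad(\theta\ge1),\qquad (\sigma+\gamma)q'<q'-1 .
\]
Hence $m(|\cdot|)$ is a Muckenhoupt $A_{q'}$ weight on $\R$, uniformly in $\mu$. The map
$(t,x)\mapsto(\delta_j,x)$ is bi-Lipschitz, so $m(|\delta_j|)$ is an $A_{q'}$ weight on
$\R^{1+n}$. Pseudodifferential operators of order zero are Calder\'on--Zygmund operators, and
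are bounded on $L^{q'}$ with such weights \cite[Chapters V and VI]{Stein}. We apply this to
$B'$ and to its commutators with the fields $\Gamma^j$ and $K^j$, cut off outside a
neighborhood of $\overline\Sigma$. The claim follows.

Now put $u^0=E_j*B'G^0$ and $u^1=E_j*B'G^1$. With the splitting \eqref{G1}, property (A)
follows from \eqref{comm}, Lemma \ref{lemown} with $\mu=\mu_*$, and
$w\lesssim|\delta_j|/T$.

For (B), we use the splitting \eqref{G2} at the scale $h'=\min\{1,h/T\}\approx h/T$. On
$T\Sigma$,
\[
w_h^\gamma\lesssim\min\{1,|\delta_j|/(hT)\}^\gamma\lesssim\mu_{h'}(|\delta_j|).
\]
Thus \eqref{comm} and Lemma \ref{lemown} with $\mu=\mu_{h'}$ give \eqref{Bprime} with $l=j$.

\subsubsection*{Part 3. The term $E_j*B_j^+(D)G$ for $i\ge1$, $i\ne j$}

We first show that every operator \eqref{Top} satisfies
\begin{align}
\|\jb{\delta_j}\cT G\|&\lesssim T^{-\kappa_0}\lambda^{-\gamma} &&(T\ge8),\label{k1}\\
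\|\cT G\|&\lesssim\lambda^{-\gamma} &&(T\le4,\ i>j),\label{k2}\\
\big\||\delta_i|^\gamma\cT G\big\|&\lesssim\lambda^{-\gamma-s} &&(T\le4,\ i<j).\label{k3}
\end{align}

If $i>j$, take the splitting \eqref{G2} with $h=1/\lambda$. By \eqref{c1},
\[
\cT G=\cT G^0+\lambda^{-1}\cT K^i_0G^1+\lambda^{-1}\cT G^1 .
\]
Hence \eqref{T1} gives $\|\cT G\|\lesssim T^{-\kappa_0}\lambda^{-\gamma}$ for all $T$.

If $i<j$, take the splitting \eqref{G1} with $h=1/\lambda$, and use \eqref{c2} in the same
way. Then \eqref{T2} gives \eqref{k3}, and \eqref{T3} gives
$\|\cT G\|\lesssim T^{-\kappa_0}\lambda^{-\gamma}$ for $T\ge8$.

It remains to insert the weight in \eqref{k1}. It is bounded where $|\delta_j|\le C_0$. For
$y\in T\Sigma$ and $z\in\Sigma$ we have $\delta_j(y-z)=\delta_j(y)+O(1)$. So if $C_0$ is
large and $|\delta_j(y)|\ge C_0$, then \eqref{ker} gives
\[
|\cT G(y)|\lesssim\lambda^{-1}T^{-\frac{n-1}2}\jb{\delta_j(y)}^{-3}\|G\|_{L^1}.
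\]
This completes the proof of \eqref{k1}.

By Lemma \ref{lemcalc} (i), the bounds \eqref{k1}--\eqref{k3} apply to the functions
$u_\lambda$ in \eqref{ulam}, and also to $\lambda^{-1}Zu_\lambda$ for each $Z$ listed there.
In all three cases, property (A) now follows with $l=j$ from the splitting
\begin{equation}\label{freqsplit}
u^0=\sum_{\lambda>1/h}u_\lambda,\qquad u^1=\sum_{\lambda\le1/h}u_\lambda ,
\end{equation}
because
$\sum_{\lambda>1/h}\lambda^{-\gamma}+h\sum_{\lambda\le1/h}\lambda^{1-\gamma}\lesssim h^\gamma$.
Here we use $w^\gamma\lesssim T^{-\gamma}\jb{\delta_j}$ for $T\ge8$, and
$w^\gamma\lesssim\min\{1,|\delta_i|^\gamma\}$ for $T\le4$.

In the cases \eqref{k1} and \eqref{k2}, we replace $1/h$ by $T/h$ in \eqref{freqsplit}. Since
$w_h\le1$, the same summation proves \eqref{Bprime} with $l=j$, and hence (B).

\subsubsection*{Part 4. Property {\rm(B)} for $1\le i<j$ and $T\le4$}

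This is the only remaining case. We prove (B) with $l=i$. Fix $h$ and take the splitting
\eqref{G2}. Write $u_\lambda=v^0+v^1$, where $v^0$ and $v^1$ are defined by \eqref{ulam} with
$G^0$ and $G^1$ in place of $G$. Note that $w_h^\gamma\lesssim\mu_h(|\delta_i|)$. By
\eqref{T2} with $\mu=\mu_h$, Lemma \ref{lemcalc} (i) and \eqref{c3},
\begin{equation}\label{v01}
\|w_h^\gamma v^0\|+\lambda^{-1}\|w_h^\gamma\p v^0\|+h\|w_h^\gamma v^1\|+h\|w_h^\gamma Sv^1\|
\lesssim\lambda^{-s}h^\gamma .
\end{equation}
Put $d=1/(h\lambda)$ and $\theta_d=\theta(\phi_i/d)$, where $\theta\in C_0^\infty(\R)$ equals
$1$ on $[-1,1]$. We split $u_\lambda$ as follows:
\[
u_\lambda=u^0_\lambda+u^1_\lambda,\qquad
u_\lambda^0=(1-\theta_d)u_\lambda+\theta_dv^0,\qquad u^1_\lambda=\theta_dv^1 .
\]
On $T\Sigma$ we have $|\phi_i|\approx|\delta_i|$, so
$|1-\theta_d|\lesssim(|\delta_i|/d)^\gamma$. By \eqref{k3} and \eqref{v01},
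\[
\|w_h^\gamma u^0_\lambda\|\lesssim d^{-\gamma}\lambda^{-\gamma-s}+\lambda^{-s}h^\gamma
\lesssim\lambda^{-s}h^\gamma .
\]
By \eqref{alg}, $|K^i\theta_d|\lesssim1$. Since $K^i_a=2\ell^i_aS-\phi_i\p_a$ and
$v^1=u_\lambda-v^0$, we get
\begin{align*}
|K^iu^1_\lambda|+|u^1_\lambda|&\lesssim|v^1|+|Sv^1|+|\theta_d\phi_i|\,|\p v^1|\\
&\lesssim|v^1|+|Sv^1|+d^{1-\gamma}|\delta_i|^\gamma|\p u_\lambda|+d\,|\p v^0| .
\end{align*}
We have $hd=1/\lambda$ and $hd^{1-\gamma}\lambda^{1-\gamma}=h^\gamma$. Thus \eqref{k3} and
\eqref{v01} give
\[
h\big\|w_h^\gamma(|K^iu^1_\lambda|+|u^1_\lambda|)\big\|\lesssim\lambda^{-s}h^\gamma .
\]
Summing over $\lambda$ proves (B). This completes the proof of Theorem \ref{thm2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first estimate the nonlinearity.

\begin{lemma}\label{lemF}
If $F$ satisfies \eqref{F}, then $\|F(v)\|_Y\lesssim\|v\|_X^p$. The implicit constant depends
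on $F$ only through the constant in \eqref{F}.
\end{lemma}

\begin{proof}
Let $R>\|v\|_X$. Taking $h=1$ in \eqref{X1} gives $\|w^\gamma v\|_{L^q(\Sigma)}\le R$. Let
$v=v^0+v^1$ be one of the splittings \eqref{X1}, \eqref{X2}. Since $w\le w_h$, we have
$\|w^\gamma v^0\|_{L^q(\Sigma)}\le R$, and hence $\|w^\gamma v^1\|_{L^q(\Sigma)}\le2R$.

Split $F(v)=(F(v)-F(v^1))+F(v^1)$. Away from the cones $v^1\in W^{1,q}_{loc}$, so the chain
rule applies. With $V=(|v|+|v^1|)^{p-1}$ and any of our vector fields $Z$,
\[
|F(v)-F(v^1)|\lesssim V|v^0|,\qquad |F(v^1)|\lesssim V|v^1|,\qquad |ZF(v^1)|\lesssim V|Zv^1| .
\]
Since $\sigma=(p-1)\gamma$, we have $\|w^\sigma V\|_{L^{q/(p-1)}(\Sigma)}\lesssim R^{p-1}$.
The lemma follows from H\"older's inequality with $\frac1{q'}=\frac{p-1}q+\frac1q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We treat the two assertions in turn.

\subsubsection*{Part 1. $p_s(n)<p<p_{conf}(n)$}

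Let $\cD=\{r_1(x)\le t-1+\eta\}$. We fix $0<\eta\le\frac1{10}$ so small that the compact set
$\cD\cap\{t\le1+\eta\}$ meets none of the cones $\cC_j$. Convolution with $E$ preserves the
property of being supported in $\cD$.

Replace $u$ by $u(1+L(t-1),Lx)$ with $L$ large. This multiplies $F$ by a constant, and allows
us to assume that the data are supported in $\{r_1(x)\le\eta/4\}$. Let $\ve u_{\rm lin}$ be
the solution of the linear system with these data. Choose a smooth function $\vartheta(t)$
equal to $0$ for $t\le1-\eta/4$ and to $1$ for $t\ge1$. Then $\vartheta u_{\rm lin}=E*H_0$,
where $H_0\in C_0^\infty$ is supported in $\cD\cap\{t\le1\}$.

We use the iteration
\begin{equation}\label{iter}
u_{-1}=0,\qquad u_{k+1}=E*\big(\ve H_0+\mathbf 1_{\{t>1\}}F(u_k)\big).
\end{equation}
All iterates are supported in $\cD$. Fix $\nu<\nu'<\kappa_0$, and define
\[
M_k=\sup_T\|T^\alpha u_k(T\,\cdot)\|_X,\qquad
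N_k=\sup_TT^{\nu'}\|u_k-u_{k-1}\|_{L^q(T\Sigma)},
\]
where $T=1,2,4,\dots$. By Theorem \ref{thm2} and \eqref{par}, $M_0+N_0\le C_1\ve$.

Choose a smooth function $\beta$ supported in $[\frac35,\frac95]$ such that
$\sum_{D}\beta(t/D)=1$ for $t\ge\frac9{10}$, where $D=1,2,4,\dots$. Define
\[
G_D(z)=D^{\alpha+2}\beta(t)\mathbf 1_{\{Dt>1\}}F(u_k(Dz)).
\]
This function is supported in $\Sigma_0$. We claim that
\begin{equation}\label{GD}
\|G_D\|_Y\lesssim M_k^p .
\end{equation}
Since $\alpha+2=p\alpha$, the functions $v\mapsto D^{\alpha+2}F(D^{-\alpha}v)$ satisfy
\eqref{F} with a constant independent of $D$. Multiplication by a smooth function is bounded
on $Y$. For $D\ge2$ the indicator function equals $1$ on $\supp\beta$, so \eqref{GD} follows
from Lemma \ref{lemF}.

For $D=1$, a smooth cutoff in $t$ reduces the claim to a source supported in
$\cD\cap\{t\le1+\eta\}$. This set does not meet the cones. For such sources the $Y$ norm is
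equivalent to the norm of
\[
(L^{q'},W^{1,q'})_{\gamma,\infty}=B^\gamma_{q',\infty}(\R^{1+n}).
\]
The indicator function of a half-space is a bounded multiplier on $B^\gamma_{r,\infty}$
whenever $1<r<\infty$ and $0<\gamma<1/r$ \cite[Section 2.8.7]{Triebel}. Since
$\gamma<\frac12<\frac1{q'}$, this proves \eqref{GD}.

The function $E*G_D$ vanishes for $t<\frac35$. By the homogeneity of $E$, for $z\in\Sigma$,
\[
T^\alpha(u_{k+1}-u_0)(Tz)=\sum_{D\le2T}(T/D)^\alpha(E*G_D)\big((T/D)z\big).
\]
From \eqref{lin1}, \eqref{GD} and the last condition in \eqref{par}, we obtain
\[
M_{k+1}\le M_0+CM_k^p\,\sup_T\sum_{D\le2T}(T/D)^{\alpha-\frac{n+1}q-\kappa-\gamma}
\le C_1\ve+CM_k^p .
\]
For small $\ve$, induction gives $M_k\le2C_1\ve$ for all $k$. In particular,
\[
\|w^\gamma u_k\|_{L^q(D\Sigma)}\lesssim\ve D^{\frac{n+1}q-\alpha}.
\]

We next estimate the differences. Since $(p-1)(\frac{n+1}q-\alpha)=-2s$, H\"older's inequality
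gives
\[
\big\|w^\sigma\big(F(u_k)-F(u_{k-1})\big)\big\|_{L^{q'}(D\Sigma)}
\lesssim\ve^{p-1}D^{-2s-\nu'}N_k .
\]
After rescaling, \eqref{lin2} says that for $H$ supported in $D\Sigma_0$,
\[
\|E*H\|_{L^q(T\Sigma)}\lesssim D^{2s}(D/T)^{\kappa_0}\|w^\sigma H\|_{L^{q'}} .
\]
Consequently, for small $\ve$,
\[
N_{k+1}\le C\ve^{p-1}N_k\,\sup_T\sum_{D\le2T}(D/T)^{\kappa_0-\nu'}\le\tfrac12N_k .
\]
Since $\nu<\nu'$, the sequence $t^\nu u_k$ converges in $L^q$ to a function $t^\nu u$ of norm
$O(\ve)$. It follows that $F(u_k)\to F(u)$ in $L^{q'}$. Passing to the limit in \eqref{iter},
we find
\[
u=\ve u_{\rm lin}+E*\big(\mathbf 1_{\{t>1\}}F(u)\big)\qquad\text{for }t\ge1 .
\]
Thus $u$ is a global weak solution of \eqref{main}, and (i) is proved.

\subsubsection*{Part 2. $1<p<p_s(n)$}

Fix $\xi_0$ with $\omega_1(\xi_0)=1$, and a real unit vector $e$ with $\Pi_1(\xi_0)e=e$. Let
$\mathcal O$ be a neighborhood of $\xi_0$ in the ellipsoid $\{\omega_1=1\}$ on which
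$e\cdot\Pi_1(\xi)e>0$. We use the following vector version of the test function of \cite{YZ}:
\[
\Phi(x)=\int_{\mathcal O}\exp(x\cdot\xi)\,\Pi_1(\xi)^Te\,dS(\xi).
\]
It satisfies
\[
A(D_x)^T\Phi=-\Phi,\qquad e\cdot\Phi>0,\qquad
|\Phi(x)|\lesssim\jb{x}^{-\frac{n-1}2}\exp(r_1(x)).
\]
Take $F(u)=|u|^pe$, $f=0$ and $g=g_0e$, where $g_0\in C_0^\infty$ is nonnegative and not
identically zero. Suppose that $u$ is a global weak solution. The functions
\[
I(t)=\int u\cdot\Phi\,dx,\qquad U(t)=\int u\cdot e\,dx
\]
have representatives in $W^{2,1}_{loc}([1,\infty))$. Both vanish at $t=1$ and have a positive
derivative there. Moreover,
\[
I''-I\ge0,\qquad U''=\int|u|^p\,dx .
\]
Hence $I(t)\ge I'(1)\sinh(t-1)$. Apply H\"older's inequality on $\{r_1(x)\le t+C\}$ to $I$ and
to $U$. With constants $c>0$ which may depend on $u$, we obtain
\[
U''\ge c\,t^{(n-1)(1-\frac p2)}\quad(t\ge2),\qquad U''\ge c\,t^{-n(p-1)}U^p\quad(t\ge1).
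\]
The first inequality gives $U\ge c\,t^b$ for large $t$, where $b=n+1-\frac{(n-1)p}2$. Multiply
the second by $U'>0$ and integrate from $1$ to $t$. This gives
$U'\ge c\,t^{-n(p-1)/2}U^{(p+1)/2}$. Therefore, for small $\epsilon>0$ and large $t$,
\[
U'\ge c\,t^{\frac{(b-n)(p-1)}2-b\epsilon}\,U^{1+\epsilon},\qquad
\frac{(b-n)(p-1)}2=-1-\frac{Q(p)}4>-1 .
\]
For small $\epsilon$ the power of $t$ is not integrable at infinity, whereas
$U'U^{-1-\epsilon}$ is. This contradiction proves (ii).
\end{proof}

\end{document}
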